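\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{NB}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\cyc}{\mathfrak{S}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

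\begin{document}
\title[Skew-symmetric torsion and irreducible holonomy]
{Compact manifolds with skew-symmetric torsion and irreducible holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C29; Secondary 53C25, 81T30}
\keywords{Connections with torsion, holonomy, instantons, biquotients}

\begin{abstract}
We prove a Berger theorem for metric connections with skew-symmetric torsion
$\T$ on compact manifolds. The torsion need not be parallel. Instead it
satisfies the Bianchi identity of string theory, $d\T=\la F\wedge F\ra$, where
$F$ is an instanton for the holonomy algebra. An irreducible holonomy group is
then transitive on the sphere or the isotropy group of an isotropy irreducible
space. The manifolds with non-Riemannian holonomy are finitely covered by
biquotients of simple Lie groups. Infinitely many of them are not locally
homogeneous.
\end{abstract}
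\maketitle

\section{Metric connections with skew-symmetric torsion and their holonomy}

Let $(M^n,g)$ be a connected Riemannian manifold, $n\geq 2$, and let $\T$ be a
$3$-form. The connection
\[
\nabla_XY \ = \ \nabla^g_XY+\tfrac12\,\T(X,Y,*)
\]
is metric and has torsion $\T$. We ask which irreducible subalgebras of
$\so(n)$ occur as its holonomy algebra $\hol(\nabla)$. For $\T=0$ the answer is
due to Berger and Simons \cite{Berger,Simons}. The algebra is transitive on the
unit sphere, or it is the isotropy algebra of an irreducible symmetric space.
We call an irreducible subalgebra of $\so(n)$ \emph{non-Riemannian} if it is of
neither kind. For connections with unrestricted torsion there is no such
list \cite{HO}. Finding a substitute for skew-symmetric torsion is a basic
problem in the theory of non-integrable geometries, see \cite{Srni,AF}.

The known classifications assume $\nabla\T=0$. Under this assumption Cleyton
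and Swann \cite{CS} proved that a manifold with non-Riemannian holonomy is
locally one of the isotropy irreducible homogeneous spaces of Wolf \cite{Wolf},
see also \cite{MS}. Friedrich \cite{Friedrich} treated cocalibrated
$\mathrm{G}_2$-manifolds, the reducible case is the subject of \cite{CMS,MS},
and Hermitian connections are studied in \cite{Ni}. The skew-torsion holonomy
theorem \cite{Nagy,OR} concerns a different algebra, namely the one generated
by the $2$-forms $X\hk\T$.

We replace $\nabla\T=0$ by one of two conditions. Regard $\hol(\nabla)$ as a
subbundle of $\Lambda^2$. An \emph{instanton} is a connection in a principal
bundle whose curvature $F$ has all its $2$-form components in $\hol(\nabla)$.
The first condition is the Bianchi identity of string theory
\cite{Strominger}.
\begin{itemize}
\item[(A)] Locally $d\T=\la F\wedge F\ra$, where $F$ is the curvature of an
instanton and $\la\,,\ra$ is an invariant symmetric form, of any signature, on
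the Lie algebra of its structure group.
\end{itemize}
The case $F=0$ belongs to the common sector of type II theory, and the general
case to the heterotic string. No other field equation is imposed. For the
second condition, call the component $\tau$ of $\T$ orthogonal to
$\Lambda^1\wedge\hol(\nabla)$ its \emph{primitive part}. For the algebra $\g_2$
this is the $\Lambda^3_1$-component.
\begin{itemize}
\item[(B)] $n>4\dim\hol(\nabla)$, and the primitive part of $\T$ is parallel.
\end{itemize}

Suppose that $M$ is compact, that $\hol(\nabla)$ is irreducible, and that (A)
or (B) holds. We obtain the following results.
\begin{enumerate}
\item The algebra $\hol(\nabla)$ is transitive on the sphere, or it is the
isotropy algebra of a strongly isotropy irreducible space $G/L$
(Theorem \ref{berger}).
\item If $\hol(\nabla)$ is non-Riemannian, then $M$ is finitely covered by a
biquotient of $G$ with an explicit metric and torsion form
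(Theorem \ref{class}). Up to scaling, each dimension contains only finitely
many of these biquotients (Theorem \ref{finite}).
\item In contrast to the case of parallel torsion, infinitely many of them are
neither Einstein nor locally homogeneous (Theorem \ref{examples}).
\end{enumerate}
We do not settle the problem for a completely arbitrary $3$-form.

The main step is local. We construct a finite-dimensional Lie algebra of vector
fields that is transitive on the holonomy bundle, although the manifold itself
need not be homogeneous. It takes the place of the Nomizu algebra in \cite{CS}.
Its shape is suggested by the frames of Pol\'a\v{c}ek and Siegel \cite{PS,HHO}.
The biquotients are relatives of gauged WZW models and dressing cosets
\cite{KS,SV}. Apart from the Berger--Simons theorem, the only holonomy
classification we use is that of Leistner \cite{Leistner}.

\section{The non-Riemannian subalgebras of $\so(n)$}

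Let $V=\R^n$ with orthonormal basis $e_i$. We identify $2$-forms and
skew-symmetric endomorphisms by $\xi(x,y)=\la\xi x,y\ra$, so that
$x\hk\xi=\xi x$. The forms $e_{i_1}\wedge\dots\wedge e_{i_p}$ are orthonormal,
and $\xi$ acts on forms by $\xi\cdot\alpha=\xi e_i\wedge(e_i\hk\alpha)$.
Repeated indices are summed, and $\mathfrak S$ is the cyclic sum over $x,y,z$.
For a $3$-form $\alpha$ we define the vector $\alpha(x,y)$ by
$\la\alpha(x,y),z\ra=\alpha(x,y,z)$, and we put
$\sigma_\alpha=\frac12(e_i\hk\alpha)\wedge(e_i\hk\alpha)$. Then
\begin{equation}\label{sigma}
\cyc\alpha(\alpha(x,y),z,v)\ =\ -(v\hk\sigma_\alpha)(x,y,z).
\end{equation}

Let $\h\subset\so(V)$ be irreducible, of dimension $d$, with orthonormal basis
$E_a$. The corresponding connected group $H$ is compact. We denote by
$\mu:\Lambda^2\to\h$ the orthogonal projection,
$\la\mu(x,y),\xi\ra=\la\xi x,y\ra$. An element $b=(b^a)$ of $V\otimes\h$ is the
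same as a linear map $b(x)=\la b^a,x\ra E_a$ from $V$ to $\h$. For such $b$,
any $\xi\in\so(V)$ and any $3$-form $\alpha$ we have
\begin{equation}\label{cyclic}
(b^a\wedge E_a)(x,y,z)=\cyc\la b(x),\mu(y,z)\ra,\qquad
(\xi\cdot\alpha)(x,y,z)=\cyc\xi(\alpha(x,y),z).
\end{equation}
If $n>2d$, then $\h$ is non-Riemannian. Indeed, the principal orbits of a
transitive algebra and of the isotropy algebra of an irreducible symmetric
space have dimension at least $n/2$.

\begin{lem}\label{inj}
Let $\h$ be non-Riemannian. Then the map $V\otimes\h\to\Lambda^3$,
$b\mapsto b^a\wedge E_a$, is injective, and $\mathrm{Hom}_\h(V,\h)=0$.
\end{lem}

\begin{proof}
The elements of the kernel are known as weak curvature tensors. Their images
span an ideal $\h'\subset\h$. Leistner's theorem \cite{Leistner} states that a
subalgebra of $\so(n)$ spanned by the images of its weak curvature tensors is
the holonomy algebra of a Riemannian manifold. This applies to $\h'$. The
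connected group $H$ preserves the summands of the de Rham decomposition of
$\h'$. Hence $\h'$ is irreducible unless it is zero.

Suppose that $\h'\neq0$. It is not transitive, since $\h$ is not. So it is the
isotropy algebra of an irreducible symmetric space. The complementary ideal in
$\h$ fixes the curvature tensor, which lies in $S^2\h'$. It therefore acts by
derivations on the semisimple algebra $\h'\oplus V$. These derivations are
inner, so $\h=\h'$, a contradiction.

If $V$ were isomorphic to an ideal of $\h$, then by faithfulness it would be
the adjoint representation of a simple algebra. This is the isotropy
representation of a symmetric space.
\end{proof}

The next lemma is needed only for condition (B).

\begin{lem}\label{large}
Let $n>4d$.
\begin{enumerate}
\item Let $U^a$ be $2$-forms such that $U^a\wedge E_a=0$ and the matrix
$\la U^a,E_b\ra$ is symmetric. Then all $U^a$ vanish.
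\item Let $\Omega$ be a $4$-form with $x\hk\Omega\in V\wedge\h$ for all $x$.
Then $\Omega\in\h\wedge\h$.
\end{enumerate}
\end{lem}

\begin{proof}
By Schur's lemma $\sum_a|E_ax|^2=\varepsilon|x|^2$, where
$\varepsilon=2d/n<1/2$. Hence the symmetric form
\[
\mathrm{m}(b,b')\ =\ \la E_ab^c,E_cb'^a\ra
\]
on $V\otimes\h$ satisfies $|\mathrm m(b,b')|\le\varepsilon|b||b'|$. The inner
product of $2$-forms satisfies
$\la\alpha\wedge\xi,\alpha'\wedge\xi'\ra=\la\alpha,\alpha'\ra\la\xi,\xi'\ra
+\la\alpha,\xi'\ra\la\xi,\alpha'\ra-\tr(\alpha\alpha'\xi\xi')$. Together with
the analogous rule for $3$-forms this gives
\begin{align}
|b^a\wedge E_a|^2&=|b|^2-\mathrm m(b,b),\label{norm3}\\
|U^a\wedge E_a|^2&=|U|^2-\mathrm m(Ue_i,Ue_i)+\la U^a,E_b\ra\la U^b,E_a\ra.
\label{norm4}
\end{align}
Since $\sum_i|Ue_i|^2=2|U|^2$, the right side of \eqref{norm4} is at least
$(1-2\varepsilon)|U|^2$ in the situation of (1). This proves (1).

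For (2), write $x\hk\Omega=(U^ax+S^ax)\wedge E_a$ with $U^a$ skew-symmetric and
$S^a$ symmetric. After subtracting an element of $\h\wedge\h$ from $\Omega$, we
may assume that $\la U^a,E_b\ra$ is skew-symmetric. From
$4\Omega=e_i\wedge(e_i\hk\Omega)$ we get $2\Omega=U^a\wedge E_a$. Thus
\[
\sum_i|e_i\hk\Omega|^2=4|\Omega|^2\ \le\ |U|^2-\mathrm m(Ue_i,Ue_i).
\]
We expand the left side by \eqref{norm3}. With $w^2=\sum|Ue_i|^2$ and
$s^2=\sum|Se_i|^2$ we obtain
\[
\tfrac12w^2-2\varepsilon ws+(1-\varepsilon)s^2\ \le\ 0 .
\]
This quadratic form is positive definite for $\varepsilon<1/2$, so $U=S=0$.
\end{proof}

\section{The structure equations of the holonomy bundle}\label{structure}

In this section $\h=\hol(\nabla)$ is non-Riemannian and (A) or (B) holds. The
manifold need not be compact. Let $P$ be a holonomy bundle over the universal
covering $\tilde M$. Its structure group is $H$, and we regard tensors as
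equivariant functions on $P$. Parallel tensors are the constant functions, and
their values are $H$-invariant. The curvature of $\nabla$ is
$R=R^a\otimes E_a$. By Lemma \ref{inj} there is a unique decomposition
\[
\T\ =\ \tau+\beta^a\wedge E_a,\qquad \tau\perp V\wedge\h .
\]
We write $\beta_\xi=\beta^*\xi\in V$ for $\xi\in\h$. Then
\begin{equation}\label{Txy}
\T(x,y)\ =\ \tau(x,y)+\beta(x)y-\beta(y)x+\beta_{\mu(x,y)}.
\end{equation}

\begin{lem}\label{first}
The form $\tau$ is parallel. There is a unique symmetric
$k\in\mathrm{End}(\h)$, depending on the point, with
$d\T=k^{ab}E_a\wedge E_b$. Moreover,
\[
(\nabla_x\beta)(y)\ =\ W(x,y)\ :=\ R(x,y)-k\mu(x,y).
\]
\end{lem}

\begin{proof}
Put $d^\nabla\T=e_i\wedge\nabla_{e_i}\T=d\T-2\sigma_\T$, see \cite{FI}. The
first Bianchi identity, paired with a vector $x$, reads
\[
-R^a\wedge E_ax\ =\ \nabla_x\T-x\hk(d^\nabla\T+\sigma_\T).
\]
Taking $x=e_i$, multiplying by $e_i$ and summing, we find
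$R^a\wedge E_a=\frac32d^\nabla\T+2\sigma_\T$. We contract this with $x$ and add
the previous equation. The result is (compare \cite[Section 2]{IS})
\begin{equation}\label{nablaT}
\nabla_x\T\ =\ (x\hk R^a)\wedge E_a-\tfrac12\,x\hk d\T .
\end{equation}
So $\tau$ is parallel if and only if $x\hk d\T\in V\wedge\h$ for all $x$. In
case (A) we have $d\T\in\h\wedge\h$ by assumption, and hence $\tau$ is
parallel. In case (B) we get $d\T\in\h\wedge\h$ from Lemma \ref{large}. Now
$\frac12x\hk d\T=k^{ab}E_bx\wedge E_a$. Lemma \ref{inj} gives the uniqueness of
$k$ and, by \eqref{nablaT}, the formula for $\nabla\beta$.
\end{proof}

\begin{NB}
If $d\T$ is parallel, then $\nabla\tau$ is parallel by \eqref{nablaT}. On a
compact manifold, integration by parts gives $\nabla\tau=0$. For $n>4d$,
condition (B) therefore includes all compact manifolds with $\nabla d\T=0$.
\end{NB}

Let $B_x$ ($x\in V$) and $Z_\xi$ ($\xi\in\h$) be the standard horizontal and
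the fundamental vector fields on $P$. They satisfy (see \cite{KN})
\[
[Z_\xi,Z_\eta]=Z_{[\xi,\eta]},\quad [Z_\xi,B_x]=B_{\xi x},\quad
[B_x,B_y]=-B_{\T(x,y)}-Z_{R(x,y)} .
\]
For a tensor $t$ we have $B_xt=\nabla_xt$ and $Z_\xi t=-\xi\cdot t$. If a
subscript is a function on $P$, it is inserted pointwise. We use the modified
horizontal fields
\[
X_x\ :=\ B_x+Z_{\beta(x)} .
\]
For a map $c:\Lambda^2\to\h$ we denote by $c_\xi$ the $2$-form
$\la c(\cdot,\cdot),\xi\ra$, and we put $c^a=c_{E_a}$.

\begin{lem}\label{brackets}
There are tensor fields $c:\Lambda^2\to\h$ and $f:\h\to\h$ on $M$ such that
$c|_\h$ is symmetric, $f+f^*=\beta\beta^*-k$, and
\begin{equation}\label{four}
c^a\wedge E_a\ =\ -\sigma_\tau .
\end{equation}
Put $Y_\xi:=Z_{f\xi}-X_{\beta_\xi}$ and $\nu:=\mu(\beta_\xi,x)$. Then
\begin{align}
[X_x,X_y]&=-X_{\tau(x,y)}+Y_{\mu(x,y)}+Z_{c(x,y)},\label{XX}\\
X_x\beta_\xi&=c_\xi x-\tau(\beta_\xi,x)-\beta_\nu-(f\xi)x,\label{Xbeta}\\
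[Y_\xi,X_x]&=X_{c_\xi x}+Z_{\gamma_x\xi},\qquad
\gamma_x\xi:=-(X_xf)\xi-c(\beta_\xi,x)-f\nu.\label{YX}
\end{align}
\end{lem}

\begin{proof}
Define
\begin{equation}\label{Psi}
\Psi(x,y)=W(x,y)-[\beta(x),\beta(y)]
+\beta\big(\tau(x,y)+\beta(x)y-\beta(y)x\big).
\end{equation}
We have $[B_x,Z_{\beta(y)}]=Z_{W(x,y)}-B_{\beta(y)x}$. Since
$Z_\xi(\beta(y))=-[\xi,\beta(y)]+\beta(\xi y)$, the bracket
$[Z_{\beta(x)},Z_{\beta(y)}]$ is the vertical field belonging to
$-[\beta(x),\beta(y)]+\beta(\beta(x)y-\beta(y)x)$. Using \eqref{Txy} and
$R=W+k\mu$, we arrive at
\begin{equation}\label{XX0}
[X_x,X_y]=-X_{\tau(x,y)+\beta_{\mu(x,y)}}
+Z_{\Psi(x,y)+(\beta\beta^*-k)\mu(x,y)} .
\end{equation}

Next we square
$e_i\hk\T=e_i\hk\tau+\la\beta^a,e_i\ra E_a-\beta^a\wedge E_ae_i$ and sum over
$i$. As $E_a\cdot\tau=0$ and $E_ae_i\wedge E_be_i=[E_a,E_b]$, we get
\begin{align*}
2\sigma_\T&=2\sigma_\tau
+2(\beta^a\hk\tau-\beta^b\wedge E_b\beta^a)\wedge E_a
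-\beta^a\wedge\beta^b\wedge[E_a,E_b]+\la\beta^a,\beta^b\ra E_a\wedge E_b\\
&=2\sigma_\tau+2(\Psi^a-W^a)\wedge E_a+\la\beta^a,\beta^b\ra E_a\wedge E_b .
\end{align*}
On the other hand, $k^{ab}E_a\wedge E_b=d\T=2W^a\wedge E_a+2\sigma_\T$. With
$m=\frac12(\beta\beta^*-k)$ this says $(\Psi+m\mu)^a\wedge E_a=-\sigma_\tau$.
Let $\ell$ be the skew-symmetric part of $\Psi|_\h$, and set
\[
c\ :=\ \Psi+(m-\ell)\mu,\qquad f\ :=\ m+\ell .
\]
Then $c|_\h$ is symmetric, \eqref{four} holds, and \eqref{XX0} becomes
\eqref{XX}.

We have $(X_x\beta)(y)=W(x,y)-[\beta(x),\beta(y)]+\beta(\beta(x)y)$ and
$\la\beta_\nu,y\ra=-\la\beta(\beta(y)x),\xi\ra$. Therefore
\[
\big\la X_x\beta_\xi+\tau(\beta_\xi,x)+\beta_\nu+(f\xi)x,\,y\big\ra
=\la\Psi(x,y)+f^*\mu(x,y),\xi\ra=c_\xi(x,y),
\]
which is \eqref{Xbeta}. Finally,
$[Z_{f\xi},X_x]=X_{(f\xi)x}-Z_{(X_xf)\xi}$, and \eqref{XX} gives
\[
-[X_{\beta_\xi},X_x]
=X_{\tau(\beta_\xi,x)+\beta_\nu+X_x\beta_\xi}-Z_{c(\beta_\xi,x)+f\nu}.
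\]
The sum of these two brackets is \eqref{YX}.
\end{proof}

The tensor $c$ is a corrected curvature tensor. The central fact is that it is
parallel, even when $R$ is not.

\begin{prop}\label{parallel}
$\nabla c=0$.
\end{prop}

\begin{proof}
In case (B), Lemma \ref{large} shows that \eqref{four} has at most one solution
with $c|_\h$ symmetric. Since $\tau$ is constant on $P$, so is $c$.

Now assume (A). We first show that $\gamma_x$ is skew-symmetric. Regard $F$ as
a linear map on $\h$, so that $\la k\xi,\eta\ra=\la F\xi,F\eta\ra$. We
differentiate its values with the instanton connection. By \eqref{cyclic} we
have $\cyc\mu(\tau(x,y),z)=0$. Hence the Bianchi identity for $F$, evaluated on
$X_x,X_y,X_z$, is
\[
\cyc\big\{(X_zF)\mu(x,y)+F\mu(\beta_{\mu(x,y)},z)\big\}\ =\ 0 .
\]
Lemma \ref{inj} yields $(X_xF)\xi=-F\nu$, and so
$X_x\la k\xi,\xi\ra=-2\la k\xi,\nu\ra$. Now we differentiate
$2\la f\xi,\xi\ra=|\beta_\xi|^2-\la k\xi,\xi\ra$ and use \eqref{Xbeta}:
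\[
X_x\la f\xi,\xi\ra
=\la c_\xi x,\beta_\xi\ra-\la\beta_\xi,\beta_\nu\ra+\la f\xi,\nu\ra
+\la k\xi,\nu\ra
=-c_\xi(\beta_\xi,x)-\la f\nu,\xi\ra .
\]
This is precisely $\la\gamma_x\xi,\xi\ra=0$.

Next we use two Jacobi identities. Write $\dot c_z=X_zc_\xi$ for a fixed $\xi$.
In the frame $X,Z$, the $Z$-component of $\cyc[[X_x,X_y],X_z]=0$ is
\begin{equation}\label{J1}
\cyc\dot c_z(x,y)+(c_\xi\cdot\tau)(x,y,z)
\ =\ \cyc\la\gamma_z^*\xi,\mu(x,y)\ra .
\end{equation}
This equation does not depend on (A). Let $\Gamma(\xi,\eta)\in V$ be the
$X$-component of $[Y_\xi,Y_\eta]$. By equivariance $[Z_\eta,X_x]=X_{\eta x}$
and $[Z_\eta,Y_\xi]=Y_{[\eta,\xi]}$. So the $X$-components of
$[Y_\xi,[X_x,X_y]]$ and of $[[Y_\xi,X_x],X_y]$ are, respectively,
\begin{gather*}
-c_\xi\tau(x,y)+\Gamma(\xi,\mu(x,y))+\beta_{[c(x,y),\xi]},\\
-\tau(c_\xi x,y)-\beta_{\mu(c_\xi x,y)}-\dot c_yx+(\gamma_x\xi)y .
\end{gather*}
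We insert these into
$[Y_\xi,[X_x,X_y]]=[[Y_\xi,X_x],X_y]-[[Y_\xi,X_y],X_x]$ and pair with $z$. The
terms containing $\beta$ combine to
$(\beta(z)\cdot c)_\xi=[\beta(z),c_\xi]-c_{[\beta(z),\xi]}$, and we obtain
\begin{multline*}
(\beta(z)\cdot c)_\xi(x,y)+\la\Gamma(\xi,\mu(x,y)),z\ra
-\dot c_x(y,z)-\dot c_y(z,x)-(c_\xi\cdot\tau)(x,y,z)\\
=\ \la\gamma_x\xi,\mu(y,z)\ra+\la\gamma_y\xi,\mu(z,x)\ra .
\end{multline*}
Now add \eqref{J1}. Since $\nabla_zc=X_zc+\beta(z)\cdot c$ and
$\gamma^*=-\gamma$, the sum is
\[
\la(\nabla_zc)(x,y),\xi\ra
\ =\ -\la\gamma_z\xi,\mu(x,y)\ra-\la\Gamma(\xi,\mu(x,y)),z\ra .
\]
Thus $\nabla_zc$ vanishes on $\h^\perp$ and is skew-symmetric on $\h$. It is
also symmetric on $\h$, because $c$ is. Hence it is zero.
\end{proof}

\begin{prop}\label{algebra}
There is a constant, symmetric, $H$-equivariant endomorphism $q$ of $\h$ with
$c=\frac12q\mu$. Put $u=f+\frac12q$ and $\hat Y_\xi=Z_{u\xi}-X_{\beta_\xi}$.
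Then
\begin{equation}\label{final}
[X_x,X_y]=-X_{\tau(x,y)}+\hat Y_{\mu(x,y)},\quad
[\hat Y_\xi,X_x]=X_{(q\xi)x},\quad
[\hat Y_\xi,\hat Y_\eta]=\hat Y_{[q\xi,\eta]}.
\end{equation}
\end{prop}

\begin{proof}
Since $c$ and $\tau$ are constant, \eqref{J1} and Lemma \ref{inj} show that
$\gamma$ is constant. Let $\mathfrak e$ be the real span of the fields
$X_x,Y_\xi,Z_\xi$ with constant $x,\xi$. By \eqref{XX} and \eqref{YX} it is
normalized by all $X_x$ and $Z_\xi$. By \eqref{XX} these fields generate
$\mathfrak e$. So $\mathfrak e$ is a finite-dimensional Lie algebra.

Let $K$ be its Killing form. It is negative definite on the fields $Z_\xi$,
because $H$ is compact and acts faithfully on $\mathfrak e$. Moreover
$K(Z_\xi,X_x)=0$ by Lemma \ref{inj}, and $K(X_x,X_y)=b\la x,y\ra$ for some
$b\in\R$. Invariance of $K$ gives
\[
K(Z_\xi,\,Y_{\mu(x,y)}+Z_{c(x,y)})=K(Z_\xi,[X_x,X_y])=b\,\la\xi,\mu(x,y)\ra .
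\]
Both sides are linear in $x\wedge y$. For $\omega\in\h^\perp$ we conclude
$K(Z_\xi,Z_{c(\omega)})=0$ for all $\xi$, that is, $c(\omega)=0$. Hence
$c=\frac12q\mu$.

Now $c_\xi=\frac12q\xi$ lies in $\h$ and annihilates $\tau$. By \eqref{J1} and
Lemma \ref{inj}, $\gamma=0$. This gives the first two brackets. The derivations
$\mathrm{ad}\,\hat Y_\xi$ and $\mathrm{ad}\,Z_{q\xi}$ agree on the fields
$X_x$, and these generate the fields $\hat Y_\eta$. This gives the third.
\end{proof}

We extend the bracket of $\h$ and its action on $V$ to $\g:=\h\oplus V$ by
\begin{equation}\label{gbracket}
[x,y]\ :=\ -\tau(x,y)+q\mu(x,y).
\end{equation}
The $\h$-component of $\cyc[[x,y],z]$ vanishes because $\tau$ is invariant. By
\eqref{sigma}, its inner product with $v\in V$ is the value of
$-v\hk(\sigma_\tau+\frac12q^{ab}E_a\wedge E_b)$ on $x,y,z$. This vanishes by
\eqref{four}. So $\g$ is a Lie algebra, and it can be analysed as in the case
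of parallel torsion.

\begin{prop}\label{dichotomy}
Either $\tau=0$ and $q=0$, or $\tau\neq0$, the algebra $\g$ is compact and
simple, $\h$ is semisimple, and $q$ is invertible.
\end{prop}

\begin{proof}
Let $q=0$. Then $-\tau$ is a Lie bracket on $V$ with an invariant inner
product, and $\h$ acts by derivations. If $\tau\neq0$, the centre is zero by
irreducibility. Then $V$ is semisimple and $\h\subset\mathrm{ad}(V)\cong V$,
contrary to Lemma \ref{inj}. Hence $\tau=0$.

Let $q\ne0$. By Lemma \ref{inj}, an ideal of $\g$ contains $V$ or lies in $\h$.
In the second case it acts trivially on $V$ and is zero. If the radical
$\mathfrak r$ were not zero, the nilpotent ideal $[\g,\mathfrak r]$ would
contain $V$ and hence $q(\h)$. This is impossible, since the elements of $\h$
act semisimply and faithfully. So $\g$ is semisimple. It is simple, because
all its non-zero ideals contain $V$.

If $\tau$ were zero, $(\g,\h)$ would be a symmetric pair, which is excluded. A
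maximal compact subalgebra containing $\h$ equals $\h$ or $\g$. In the first
case $\h\oplus V$ would be a Cartan decomposition and again $\tau=0$. So $\g$
is compact. A central circle of $H$ would contain $-\mathrm{Id}$, which does
not preserve $\tau$. Hence $\h$ is semisimple. Finally, let $Q$ be the
invariant inner product on $\g$ that extends the one on $V$. Its invariance
gives
\begin{equation}\label{Q}
Q(\xi,q\eta)=\la\xi,\eta\ra\qquad(\xi,\eta\in\h),
\end{equation}
so $q$ is invertible.
\end{proof}

\section{Compact manifolds with non-Riemannian holonomy and $\tau=0$}

Compactness excludes the first case of Proposition \ref{dichotomy}.

\begin{prop}\label{nil}
Let $M$ be compact with non-Riemannian holonomy, and assume {\rm(A)} or
{\rm(B)}. Then $\tau\neq0$.
\end{prop}

\begin{proof}
Suppose that $\tau=0$. Then $q=0$ and $\hat Y=Y$. Let $\hat P\to M$ be the
bundle of all orthonormal frames that carry $\h$ to $\hol(\nabla)$. Its
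structure group is the normalizer of $\h$ in $\mathrm O(n)$, so $\hat P$ is
compact. The fields $X,Y,Z$ are defined on $\hat P$. By \eqref{final} they give
an action of the abstract Lie algebra $\dd=\h\ltimes\mathfrak n$. Here
$\mathfrak n\cong V\oplus\h$ is spanned by symbols $X_x,Y_\xi$, with
$[X_x,X_y]=Y_{\mu(x,y)}$ and with $Y_\xi$ central in $\mathfrak n$. The
isotropy algebra of $p\in\hat P$ is
\[
\s_p\ =\ \{\,Y_\xi+X_{\beta_\xi}-Z_{f\xi}\ :\ \xi\in\h\,\}\subset\dd ,
\]
where $\beta$ and $f$ are evaluated at $p$. It determines $\beta(p)$ and
$f(p)$. Along an integral curve of a time-dependent element $U(t)\in\dd$, the
isotropy algebras move by the flow of $-\mathrm{ad}\,U(t)$. Thus they form a
compact subset of a Grassmannian which is invariant under
$\exp(\mathrm{ad}\,\mathfrak n)$.

This set contains a fixed point. Indeed, if $A$ is a nilpotent endomorphism and
$\s$ is a subspace, then the Pl\"ucker coordinates of $e^{tA}\s$ are polynomial
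in $t$. So the limit for $t\to\infty$ exists, and it is $A$-invariant. We apply
this successively to a basis of $\mathfrak n$, beginning with the elements
$Y_{E_a}$. At each step the elements already used span an ideal of
$\mathfrak n$. Their common fixed points therefore form a compact, non-empty
and invariant set.

Choose $p$ with $[\mathfrak n,\s_p]\subset\s_p$, and from now on evaluate
$\beta$ and $f$ at $p$. The fields $X_x$ span the horizontal spaces of a second
connection $\nabla'=\nabla-\beta$, whose curvature is $-f\mu$ by \eqref{XX}.
The isotropy algebra, and with it $\beta$ and $f$, is constant on the holonomy
bundle of $\nabla'$ through $p$. By the Ambrose--Singer theorem the holonomy
algebra of $\nabla'$ is $f(\h)$. On that bundle the connection form of $\nabla$
takes values in $f(\h)+\beta(V)$. Since $\hol(\nabla)=\h$, we conclude that
\begin{equation}\label{generate}
f(\h)\ \text{ and }\ \beta(V)\ \text{ generate the Lie algebra }\ \h .
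\end{equation}

Bracketing the general element of $\s_p$ with $X_x$, and then with $X_y$, we
find that
\[
Y_{\mu(x,\beta_\xi)}+X_{(f\xi)x}\in\s_p,\qquad Y_{\mu(y,(f\xi)x)}\in\s_p .
\]
Hence $\beta_{\mu(x,\beta_\xi)}=(f\xi)x$ and $\beta_{\mu(y,(f\xi)x)}=0$ for all
$x,y$. After pairing with $z\in V$, these equations become
\begin{equation}\label{two}
\beta(z)\beta_\xi=(f\xi)z,\qquad \beta(z)(f\xi)x=0 .
\end{equation}
Let $V_1$ be the span of the vectors $(f\xi)x$. It is invariant under $f(\h)$
and annihilated by $\beta(V)$. By \eqref{generate} it is $\h$-invariant. If
$V_1=V$, then $\beta=0$, and \eqref{two} gives $f=0$, which is absurd. So
$V_1=0$ and $f=0$. By \eqref{generate} and \eqref{two}, each vector $\beta_\xi$
is now fixed by $\h$. Hence $\beta=0$, and \eqref{generate} gives $\h=0$, a
contradiction.
\end{proof}

\section{Compact manifolds with non-Riemannian holonomy and $\tau\neq0$}
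\label{biq}

We begin with the models. Let $G$ be a compact, simple, simply-connected Lie
group with an invariant inner product $Q$ on $\g$. Let $L\subset G$ be a
connected semisimple subgroup with Lie algebra $\h$, and suppose that $\h$ acts
on $V=\h^\perp$ as a non-Riemannian algebra. We equip $V$ with $Q$, and we
define $\tau$ and $q$ by \eqref{gbracket}. The group $D=G\times L$ acts on $G$
by $(s_1,s_2)\cdot g=s_1gs_2^{-1}$. A triple $(G,L,S)$, where $S\subset D$ is a
closed connected subgroup, is called \emph{admissible} if
\begin{enumerate}
\item $\dim S=\dim L$, and $S$ acts freely on $G$ modulo a finite kernel;
\item the orbits of $S$ are everywhere transversal to the left-invariant
distribution defined by $V$.
\end{enumerate}
The biquotient $M(G,L,S):=S\backslash G$ is a compact, simply-connected
manifold. We give it the metric for which the distribution $V$ projects
isometrically. In general this differs from the usual quotient metric.

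To define the torsion, consider $P=S\backslash D$. The diagonal subgroup
$L\subset D$ acts on $P$ from the right, freely modulo a finite central
subgroup of $G$, and the quotient is $M(G,L,S)$. The elements
\begin{equation}\label{dictionary}
X_x=(x,0),\qquad \hat Y_\xi=(q\xi,0),\qquad Z_\xi=(\xi,\xi)
\end{equation}
of $\dd=\g\oplus\h$ induce vector fields on $P$ that satisfy \eqref{final}.
Transversality means that the fields $X_x,Z_\xi$ form a frame. So we may define
$\beta$ and $u$ by $\hat Y_\xi=Z_{u\xi}-X_{\beta_\xi}$. The isotropy algebra
$\s_p$ of $p\in P$ consists of the elements
\begin{equation}\label{sxi}
s_\xi\ =\ (q\xi+\beta_\xi-u\xi,\ -u\xi),\qquad\xi\in\h .
\end{equation}
The fields $B_x=X_x-Z_{\beta(x)}$ define a metric connection $\nabla$ with
$\hol(\nabla)\subset\h$. Its torsion is minus the $X$-component of $[B_x,B_y]$,
which is the right side of \eqref{Txy}. Hence the torsion is the $3$-form
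\[
\T\ =\ \tau+\beta^a\wedge E_a .
\]

The distribution $V$ is a connection in the principal bundle
$G\to M(G,L,S)$. By \eqref{final}, its curvature $F(x,y)$ is conjugate to
$-s_{\mu(x,y)}$, by an element of $D$ that depends only on the point. So its
$2$-form components lie in $\h$. We compute $d\T$ by means of the invariant
form $\lla\,,\rra=Q\oplus(-Q)$ on $\dd$. Let $\omega$ be the $\dd$-valued
$1$-form on $P$ with $\omega(X_x)=(x,0)$ and $\omega(Z_\xi)=(\xi,\xi)$. Its
curvature $\Phi=d\omega+\frac12[\omega\wedge\omega]$ satisfies
$\Phi(X_x,X_y)=s_{\mu(x,y)}$ and $Z_\xi\hk\Phi=0$. On three frame fields the
Chern--Simons form of $\omega$ has the value
\[
\sum_{\mathrm{cyclic}}\lla U_1,\Phi(U_2,U_3)\rra-\lla U_1,[U_2,U_3]\rra .
\]
The elements $Z_\xi$ are orthogonal to all $Z_\eta$ and $X_x$, so this value is
zero if one of the fields is vertical. On $X_x,X_y,X_z$ it equals
$\cyc\la x,\beta_{\mu(y,z)}\ra+\tau(x,y,z)$. Hence the Chern--Simons form is
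$\T$, and
\[
d\T\ =\ \lla\Phi\wedge\Phi\rra\ =\ \lla F\wedge F\rra .
\]
This proves the second half of the classification.

\begin{thm}\label{class}
Let $(M,g,\T)$ be compact. Suppose that $\hol(\nabla)$ is non-Riemannian and
that {\rm(A)} or {\rm(B)} holds. Then $\pi_1(M)$ is finite. The universal
covering, with its metric and torsion form, is isomorphic to $M(G,L,S)$ for an
admissible triple, and $\hol(\nabla)$ is the isotropy algebra of $G/L$.

Conversely, every admissible triple defines a compact, simply-connected
manifold with skew-symmetric torsion such that $\hol(\nabla)\subset\h$ and
$d\T=\lla F\wedge F\rra$, where the $2$-form components of $F$ lie in $\h$.
\end{thm}

\begin{proof}
By Propositions \ref{dichotomy} and \ref{nil}, the algebra $\g$ is compact and
simple, $\h$ is semisimple, and $q$ is invertible. Let $G$ be the
simply-connected group of $\g$, let $L\subset G$ correspond to $\h$, and let
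$\tilde L$ be its universal covering. By \eqref{final}, the rule
\eqref{dictionary} defines a homomorphism from $\g\oplus\h$ to the vector
fields on the holonomy bundle $P\to\tilde M$.

The metric on $P$ for which $B_{e_i},Z_{E_a}$ are orthonormal is complete. As
$M$ is compact, $\beta$ and $u$ are bounded. So all our vector fields have
bounded length and are complete. By Palais' theorem \cite{Palais} they
integrate to a right action of the compact group $G\times\tilde L$ on $P$. The
action is transitive, since $X_x$ and $Z_\xi$ span the tangent spaces. Hence
$\tilde M$ is compact and $\pi_1(M)$ is finite.

The isotropy group of a point $p_0\in P$ has dimension $d$. Let
$S\subset G\times L$ be the image of its identity component. The orbits of the
diagonal subgroup $\tilde L$ are the fibres of $P\to\tilde M$. Consider the map
$G\to\tilde M$ that sends $g$ to the base point of $p_0\cdot(g,1)$. It maps the
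left-invariant distribution $V$ isometrically onto $T\tilde M$, and its fibres
are the orbits of the isotropy group. The fibres are connected, because
$\tilde M$ is simply-connected. So they are the orbits of $S$.

If $s\in S$ fixes a point of $G$, then it fixes every horizontal lift starting
at that point. Since $V$ generates $\g$, these lifts reach every point, and $s$
acts trivially. Thus the triple is admissible. On both $\tilde M$ and
$M(G,L,S)$ the tensor $\beta$ is determined by \eqref{sxi}. Therefore the
torsion forms agree.
\end{proof}

For $S=\{1\}\times L$ we recover $G/L$ with its canonical connection, whose
holonomy algebra is $\h$. Compact symmetric spaces and compact manifolds with
special holonomy \cite{Joyce} satisfy (A) with $\T=0$. We have proved the
following version of Berger's theorem.

\begin{thm}\label{berger}
Let $\nabla$ be a metric connection with skew-symmetric torsion on a compact
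manifold, and assume {\rm(A)} or {\rm(B)}. If the restricted holonomy group is
irreducible, then it is transitive on the unit sphere, or it is the connected
isotropy group of a compact, strongly isotropy irreducible homogeneous space.
All these groups occur under condition {\rm(A)}, with the possible exception of
$\mathrm{Sp}(m)\mathrm U(1)$, $m\geq2$.
\end{thm}

Unlike the manifolds with Riemannian holonomy groups, those of
Theorem \ref{class} have no moduli.

\begin{thm}\label{finite}
For every admissible triple the group $S$ is semisimple. Up to scaling, each
dimension contains only finitely many compact, simply-connected $(M,g,\T)$
that have non-Riemannian holonomy and satisfy {\rm(A)} or {\rm(B)}.
\end{thm}

\begin{proof}
Let $\alpha$ be a non-zero $d$-form on $\dd$ whose kernel is spanned by the
elements $X_x$ and $Z_\xi$. By transversality it is non-zero on every conjugate
of the Lie algebra of $S$. Since $D$ is connected, the average of $\alpha$ over
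$\Ad(D)$ is a bi-invariant, hence closed, form with non-zero integral over $S$.

If $S$ were not semisimple, it would be finitely covered by a product
$S'\times\mathrm U(1)$. As $\pi_1(D)$ is finite, we may assume that the circle
is contractible in $D$. The map $S'\times\mathrm U(1)\to D$ is then homotopic
to one that factors through $S'$. So the integral would vanish.

For given $n$ we have $\dim G\le n(n+1)/2$. A compact Lie algebra has only
finitely many conjugacy classes of semisimple subalgebras. This leaves finitely
many possibilities for $G$, $L$ and $S$.
\end{proof}

\section{Inhomogeneous manifolds with $\hol(\nabla)=\su(2)\oplus\su(r)$}

Let $r\geq4$ be even. We take $G=\SU(\C^2\otimes\C^r)$, $Q=-\tr$ and
$L=\SU(2)\otimes\SU(r)$. The representation $V\cong\su(2)\otimes\su(r)$ is
irreducible. It is non-Riemannian, since $n=3(r^2-1)$ is greater than
$2d=2(r^2+2)$. Let $\Pi$ be the orthogonal projection of $\C^r$ onto a line,
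and put
\[
S\ =\ \big\{\big(a\otimes\Pi+1\otimes(1-\Pi),\ a\otimes b\big)\ :\
a\in\SU(2),\ b\in\SU(r)\big\}.
\]
Its Lie algebra consists of the pairs $(\phi\xi,\xi)$, where
$\phi(\xi_1,\xi_2)=\xi_1\otimes\Pi$.

\begin{lem}
The triple $(G,L,S)$ is admissible.
\end{lem}

\begin{proof}
Put $N=\Ad(g^{-1})\circ\phi$, with components $N_\h$ and $N_V$. Transversality
at $g$ means that $1-N_\h$ is invertible. This holds because
\begin{equation}\label{contraction}
Q(N\xi,N\xi)\ \le\ \tfrac1r\,Q(\xi,\xi).
\end{equation}
If an element of $S$ has a fixed point, its two components are conjugate. Let
$z^{\pm1}$ and $b_j$ be the eigenvalues of $a$ and $b$. At least $2r-2>r$ of
the numbers $z^{\pm1}b_j$ are equal to $1$. So $zb_j=z^{-1}b_j=1$ for some $j$,
and $a=\pm1$. If $a=-1$, then $-b$ has the eigenvalue $-1$ once and the
eigenvalue $1$ otherwise. This is impossible, since $\det(-b)=1$ for even $r$.
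Hence $a=1$, and then $b=1$.
\end{proof}

At the point $p=S\cdot(g,1)$ of $P$ we have $\s_p=\{(N\xi,\xi)\}$. Comparison
with \eqref{sxi} gives
\begin{equation}\label{ubeta}
u=(1-N_\h)^{-1}q,\qquad \beta_\xi=-N_Vu\xi .
\end{equation}

\begin{lem}
The holonomy algebra of $M(G,L,S)$ is the full algebra $\h$.
\end{lem}

\begin{proof}
We use Killing fields, following Kostant \cite{Kostant}. The group $\SU(2r-2)$
of $\C^2\otimes\ker\Pi$ commutes with $S$. It acts on $P$ from the left and
preserves the connection form $A$ of $\nabla$. Let $\hat w$ be the vector field
of $w\in\su(2r-2)$, and let $\hol_p\subset\h$ be the holonomy algebra at $p$.
The horizontal derivative of $A(\hat w)$ is $-\hat w\hk R$. Hence $A(\hat w)$
is constant modulo $\hol_p$ on the holonomy bundle through $p$, and by
equivariance it normalizes $\hol_p$. By the structure equation,
$w\mapsto A_p(\hat w)$ is a homomorphism modulo $\hol_p$. The algebra
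$\su(2r-2)$ is simple, and its dimension is greater than $d$. Consequently
$A_p(\hat w)\in\hol_p$ for all $w$.

At $p=S\cdot(g,1)$ the field $\hat w$ has the same value as the element
$U=(\Ad(g^{-1})w,0)$ of $\dd$. Write $U=X_x+Z_\eta+s_\zeta$. Then
$A_p(\hat w)=\eta+\beta(x)$. The endomorphism $k$ given by
$\la k\xi,\xi'\ra=\lla s_\xi,s_{\xi'}\rra$ is negative definite by
\eqref{contraction}. Moreover, $U$ is orthogonal to $\s_p$, and
$\lla Z_\eta,s_\xi\rra=\la\eta,\xi\ra$ by \eqref{Q}. Pairing $U$ with $s_\xi$
and with $Z_\xi$, we obtain
\[
A_p(\hat w)=-k\zeta,\qquad \la\zeta,\xi\ra=Q(\Ad(g^{-1})w,\xi).
\]
It therefore suffices to find a subspace $E\subset\C^{2r}$ of codimension two
such that no non-zero $\xi\in\h$ is orthogonal to $\su(E)$.

Such an element $\xi$ yields, after adding a scalar, a non-zero Hermitian form
$\Theta=\Theta_1\otimes1+1\otimes\Theta_2$, with $\tr\Theta_1=0$, that vanishes
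on $E$. It has at most two positive and at most two negative eigenvalues. If
$\Theta_1=0$, then its image lies in $\C^2\otimes F_0$ for some plane
$F_0\subset\C^r$. If $\Theta_1\neq0$, then every eigenvalue of $\Theta_2$
contributes a non-zero eigenvalue of $\Theta$. In this case $r=4$, and the
image is $(l\otimes F_0)\oplus(l^\perp\otimes F_0^\perp)$ for a line $l$ and a
plane $F_0$.

In both cases $\Theta$ has two eigenvalues of the same sign. So $E$ is maximal
isotropic and contains $\ker\Theta$, and the plane $E^\perp$ lies in the image
of $\Theta$. Such planes depend on at most $2+4(r-2)+8=4r+2$ real parameters.
The Grassmannian of all planes has dimension $8r-8>4r+2$. Hence a generic $E$
has the required property.
\end{proof}

Condition (A) is thus satisfied, and the formulas of Section \ref{structure}
apply. We use them to compute the scalar curvature. Put $\theta=E_a\beta^a$ and
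$\mathrm m=\mathrm m(\beta,\beta)$. The restriction of $\Psi+k\mu$ to $\h$ has
trace $\tr(c|_\h)-3\tr f+|\beta|^2$. Therefore \eqref{Psi} gives
\[
\la R^a,E_a\ra=\mathrm{const}-3\tr u+|\beta|^2+\tfrac12(|\theta|^2+\mathrm m).
\]
We have $\mathrm{Scal}^g=-2\la R^a,E_a\ra+\frac32|\T|^2$, see \cite{FI}, and
$|\T|^2=|\tau|^2+|\beta|^2-\mathrm m$ by \eqref{norm3}. Hence
\begin{equation}\label{scal}
\mathrm{Scal}^g\ =\ \mathrm{const}+6\tr u-\tfrac12|\beta|^2-|\theta|^2
-\tfrac52\,\mathrm m .
\end{equation}

Let $E_1,E_2,E_3$ be an orthonormal basis of the ideal $\su(2)$, on which $q$
is a scalar $q_1>0$. We evaluate \eqref{scal} at points $g\in\SU(2)\otimes1$
with $\Ad(g^{-1})E_j=\rho_jE_j$ and $\rho_j=\pm1$. There is no summation over
$j$ unless it is indicated. Put $\kappa=1/r$ and
$\lambda_j=(1-\kappa\rho_j)^{-1}$. The map $N$ vanishes on $\su(r)$, and
\eqref{ubeta} gives
\[
uE_j=q_1\lambda_jE_j,\qquad \beta^j=-q_1\rho_j\lambda_jv_j,\qquad
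v_j:=E_j\otimes(\Pi-\kappa).
\]
Here $|v_j|^2=\kappa(1-\kappa)/q_1$ and $E_jv_j=0$, while $E_iv_j=-E_jv_i\ne0$
for $i\neq j$. Consequently $\theta=0$, and for some constant $C>0$
\[
\mathrm{Scal}^g=\mathrm{const}+6q_1\sum_j\lambda_j
-\tfrac12q_1\kappa(1-\kappa)\sum_j\lambda_j^2
+C\sum_{i\neq j}\rho_i\rho_j\lambda_i\lambda_j .
\]
Put $\lambda_\pm=(1\mp\kappa)^{-1}$. The values for $\rho=(1,1,1)$ and for
$\rho=(1,-1,-1)$ differ by
\[
q_1(\lambda_+-\lambda_-)\big(12-\kappa(1-\kappa)(\lambda_++\lambda_-)\big)
+C\big(6\lambda_+^2+4\lambda_+\lambda_--2\lambda_-^2\big)\ >\ 0 .
\]
So the scalar curvature is not constant. Moreover $\beta\neq0$, whereas a
parallel $\beta$ would vanish by Lemma \ref{inj}. This proves our last result.

\begin{thm}\label{examples}
For every even $r\geq4$ there is a compact, simply-connected biquotient of
$\SU(2r)$, of dimension $3(r^2-1)$, with a metric connection whose torsion is
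skew-symmetric and satisfies {\rm(A)}. Its holonomy group is
$\SO(3)\times\mathrm{PSU}(r)$, acting irreducibly on $\R^3\otimes\su(r)$, and
this representation is non-Riemannian. The torsion is not parallel and the
scalar curvature is not constant. In particular, the metric is neither Einstein
nor locally homogeneous.
\end{thm}

\end{document}
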